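\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\Ts}{Ts}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title[Thom series: range of validity and exact degrees]{Thom series of function singularities:\\ range of validity and exact degrees}
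\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S20, 57R45, 58K30, 05E05}

\begin{document}

\begin{abstract}
Feh\'er and Matszangosz attached a Thom series to every function singularity $\eta$ of codimension $\gamma$. They showed that it gives the stable Thom polynomial $\Tp(\eta(-r))$ for $r\ge\gamma-3$, and they bounded the degrees of its coefficients.

We show that the range of validity is governed by the codimension $\kappa$ of $\eta$ among functions singular along a line. In corank at least two the series is correct for $r\ge\max(\gamma-2-\kappa,(\gamma-5)/2)$, and it is wrong for $r=\gamma-3-\kappa$ whenever $2\kappa<\gamma$. The bound $\gamma-3$ is optimal only for the types $A$ and $D$. We give a formula for all $\eta$ at $r=\gamma-4$, and prove that no formula linear in the Thom series covers $r=\gamma-5$.

We also determine the support of the series and the exact degree of each coefficient. This settles two open problems of Feh\'er and Matszangosz.
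\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Thom series of function singularities}
The points where a generic holomorphic map has a given contact singularity represent a universal polynomial in the Chern classes of the virtual normal bundle \cite{Da}, the \emph{stable Thom polynomial}. By adding squares of new variables, a function singularity $\eta$ gives a singularity $\eta(-r)$ of maps of relative codimension $-r$. Its stable Thom polynomial has degree $r+\gamma$, where $\gamma$ depends only on $\eta$.

Starting from Kazarian's theory of Legendre Thom polynomials \cite{Ka}, Feh\'er and Matszangosz \cite[Theorem 4.1]{FM} constructed the \emph{Thom series}
\[
\Ts_\eta(r)=\sum_{|\alpha|+i=\gamma-1}g_\alpha(r)\,s_{r+1+i,\alpha},
\]
where $g_\alpha$ is a polynomial of degree at most $i$. They proved that $\Tp(\eta(-r))=\Ts_\eta(r)$ for $r\geq\gamma-3$, and likened the two sides to a Hilbert function and a Hilbert polynomial. Accordingly, we call the least $r_0\ge0$ such that equality holds for all $r\ge r_0$ the \emph{regularity index} $\reg(\eta)$. We read a term whose index is not a partition as a Jacobi--Trudi determinant. In \cite{FM} such terms are dropped, which gives the same result for $r\ge\gamma-3$.

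\subsection*{The range of validity}
The regularity index is controlled by non-isolated singularities. Let $\kappa$ be the codimension of the closed locus $\eta$ in the space of functions singular along a fixed line. Let $w_2\le\gamma-1$ be the largest value of $\alpha_1+\alpha_2$ with $g_\alpha\neq0$. Our main result is the following (see Theorem \ref{thm:range}).

\begin{theorem*}
Let $\eta$ have corank at least two, and put $r_1=\gamma-2-\kappa$ and $r_2=\lceil w_2/2\rceil-2$. Then
\[
\reg(\eta)\le\max(r_1,r_2),
\]
with equality whenever $r_1>r_2$. Equality also holds for some singularities with $r_2-r_1$ arbitrarily large.
\end{theorem*}

The last sentence shows that the natural guess $\reg(\eta)=r_1$ is false in general. When $r_1\le r_2$ we do not determine $\reg(\eta)$ in all cases. The theorem implies that $\reg(\eta)\le\gamma-2-\binom k2$ in corank $k\geq2$, and this is optimal for each $k$. In corank one we prove that $\reg(A_\gamma)=\gamma-3$ for $\gamma\ge3$.

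\subsection*{The coefficients}
Our second result replaces the degree bound by an equality (see Theorem \ref{thm:coeff}).

\begin{theorem*}
The polynomial $g_\alpha$ is nonzero exactly when $\alpha\subset\beta$ for some $\beta$ with $|\beta|=\gamma-1$ and $g_\beta\ne0$. In that case it has degree exactly $i=\gamma-1-|\alpha|$ and a positive leading coefficient.
\end{theorem*}

This answers Problem (2) of \cite[\S14]{FM}. We deduce it by proving the conjecture on Legendre Thom polynomials stated there as Problem (3).

\subsection*{Computations}
In the second part of the paper we obtain the following.
\begin{enumerate}
\item The regularity index of all simple singularities and of the series $T_{2,3,m}$, $T_{2,4,m}$ and $T_{3,3,m}$ (Sections \ref{sec:kappa} and \ref{sec:AD}).
\item A formula for $\Tp(\eta(-r))$ at $r=\gamma-4$, valid for every $\eta$ and linear in the Thom series. No such formula exists at $r=\gamma-5$ (Section \ref{sec:AD}).
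\item Two singularities with the same Thom series and different stable Thom polynomials (Section \ref{sec:cubic}). So no rule at all recovers the whole family $\Tp(\eta(-r))$ from the series.
\end{enumerate}

Before \cite{FM}, Thom polynomials in negative relative codimension were studied by Ando \cite{An} for the types $D$ and $E$, and by Feh\'er and K\H om\H uves \cite{FK} for second order Thom--Boardman classes. We combine Porteous' resolution of the critical locus \cite{Po} with the Cayley trick \cite{GKZ}. This exhibits the Thom series as a push-forward, and the work lies in estimating the excess locus. Line singularities were introduced by Siersma \cite{Si}. For the coefficients we use the Lagrangian Grassmannian model of Kazarian and of Mikosz, Pragacz and Weber \cite{MPW}, together with the familiar device of sweeping by minimal parabolic subgroups (compare \cite{Br}).

\part{Theory}

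\section{Thom polynomials and Legendre Thom polynomials}

We use rational equivariant intersection theory \cite{Fu,EG} over $\C$. The codimension of a constructible set is the least codimension of its components, and is $\infty$ for the empty set. All jets have a fixed large order $N$.

\subsection{Function singularities}
We use the following standard fact many times.

\begin{lemma}\label{lem:trans}
Let $\phi:X\to M$ be a morphism of smooth varieties which is transversal to the orbits of an algebraic group $G$ acting on $M$. If $Y\subset M$ is closed, reduced and invariant, then $\phi^{-1}(Y)$ is reduced, and its codimension at $x$ equals that of $Y$ at $\phi(x)$.
\end{lemma}
\begin{proof}
The map $G\times X\to M$ is smooth, and the preimage of $Y$ is $G\times\phi^{-1}(Y)$.
\end{proof}

Let $\m\subset\C[[z_1,\dots,z_n]]$ be the maximal ideal and $M_n=\m^2/\m^{N+1}$. The contact group acts on $M_n$ by coordinate changes and multiplication by units. The \emph{corank} of $f\in M_n$ is that of its quadratic part. The map $f\mapsto f+z_{n+1}^2$ is transversal to the orbits, since their tangent spaces at these points contain $z_{n+1}\m$.

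\begin{definition}
A \emph{function singularity} $\eta$ is a sequence of closed contact invariant subvarieties $\eta_n\subset M_n$, $n\geq 0$, irreducible or empty and not all empty, such that $f\in\eta_n$ if and only if $f+z_{n+1}^2\in\eta_{n+1}$. The nonempty $\eta_n$ have a common codimension $d$, and we put $\gamma=d+1$. The \emph{corank} $k$ of $\eta$ is the least $n$ with $\eta_n\ne\emptyset$.
\end{definition}

By the splitting lemma, every irreducible invariant subvariety of some $M_n$ belongs to exactly one such sequence, and every function in $\eta$ has corank at least $k$. In corank $k\le1$ the only singularities are the $A_\gamma$.

Let $A=\C^n$ and $B=\C^p$, with $r=n-p\ge0$, and let $J$ be the space of jets $(A,0)\to(B,0)$. Let $\eta(n,p)\subset J$ be the closure of the set of jets contact equivalent to a trivial unfolding of an element of $\eta_{r+1}$. By Damon's theorem \cite{Da}, its $\GL(A)\times\GL(B)$-equivariant class is a polynomial $\Tp(\eta(-r))$ in the classes $c_j(B-A)$, independent of $p$. It is zero if $r+1<k$.

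Put $\sum_jh_j(B-A)=c(A^*)/c(B^*)$, and $s_I=\det(h_{I_a-a+b})$ for any sequence $I$ of integers. On partitions this is the convention of \cite{FM}. The polynomials that vanish for given ranks $(n,p)$ are spanned by the $s_\lambda$ with $\lambda_{p+1}>n$; see \cite[\S2.2]{FM}.

\subsection{Kazarian's theorem and the Thom series}
Let $y_1,\dots,y_n$ be the Chern roots of the dual of the source of a function, and let $u$ be the Chern class of its target. Put $x_j=y_j+u/2$ and $t=-u/2$. The monomial $z^I\in M_n$ has weight
\[
u+I\cdot y=I\cdot x+(|I|-2)t.
\]

Let $Q_\lambda$, for $\lambda$ strict, be Schur's $Q$-functions, so that $\sum_j Q_j=\prod_j(1+x_j)/(1-x_j)$. We need three of their properties \cite[III.8]{Mac}.
\begin{itemize}
\item[(Q1)] They are polynomials in the odd power sums. In $n$ variables those with at most $n$ parts are linearly independent, and the others vanish.
\item[(Q2)] The Schur expansion of $Q_\lambda$ is nonnegative and invariant under conjugation of partitions. It contains $s_\lambda$, and involves only partitions dominated by $\lambda$.
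\item[(Q3)] Let $D$ be differentiation with respect to the first power sum. Then $DQ_\mu=2\sum Q_\lambda$, summed over the strict $\lambda$ obtained by removing a box from $\mu$. Similarly $Ds_\beta=\sum s_\alpha$, summed over all $\alpha$ obtained by removing a box from $\beta$.
\end{itemize}

\begin{theorem}[Kazarian \cite{Ka}; see {\cite[Theorem 5.5 and \S9.2]{FM}}]\label{thm:kaz}
There is a polynomial $K_\eta(x;t)=\sum_{|\lambda|\le d}v_\lambda Q_\lambda(x)t^{d-|\lambda|}$, the Legendre Thom polynomial, such that $[\eta_n\subset M_n]=K_\eta(x_1,\dots,x_n;t)$ for all $n$.
\end{theorem}

This includes the $n$ with $\eta_n=\emptyset$, because $[\eta_n]=[\eta_{n+1}]|_{x_{n+1}=0}$ by Lemma \ref{lem:trans}. So by (Q1), only partitions with at least $k$ parts occur in $K_\eta$.

Let $f^{\beta/\alpha}$ be the number of standard tableaux of shape $\beta/\alpha$. Lascoux's formula \cite[I.3, Example 10]{Mac} can be written as
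\begin{equation}\label{eq:shift}
s_\beta(x)=\sum_{\alpha\subset\beta}\frac{f^{\beta/\alpha}}{|\beta/\alpha|!}\prod_{(a,b)\in\beta/\alpha}(n+b-a)\cdot\Big(\frac u2\Big)^{|\beta/\alpha|}s_\alpha(y).
\end{equation}
Substituting it into $K_\eta$ defines the polynomials $g_\alpha$ of \cite{FM}:
\begin{equation}\label{eq:g}
K_\eta(x;t)=\sum_{|\alpha|+i=d}g_\alpha(n-1)\,s_{\alpha^T}(y)\,u^i .
\end{equation}
This is a polynomial identity in $n$, $u$ and the power sums of $y$. It therefore also holds for virtual bundles of rank $n$. The Thom series is $\Ts_\eta(r)=\sum_{|\alpha|+i=d} g_\alpha(r)s_{r+1+i,\alpha}$.

\section{The coefficients and the regularity index of the Thom series}

We begin with an example from \cite[\S8]{FM}.

\begin{example}\label{ex:E6}
For $E_6$ we have $\gamma-3=3$. However, the computations in \cite{FM} show that the Thom series is still correct for $r=2$. For $r=1$, using $s_{2,4,1}=-s_{3,3,1}$, they give
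\[
\Ts_{E_6}(1)-\Tp(E_6(-1))=48s_{3,3,1}+36s_{4,3}.
\]
Theorem \ref{thm:range} predicts both the position and the sign of this first failure.
\end{example}

\begin{theorem}\label{thm:coeff}
Let $\eta$ be a function singularity.
\begin{enumerate}
\item[(i)] If $v_\lambda\ne0$ and $|\lambda|<d$, then $v_\mu\neq0$ for some strict partition $\mu$ obtained by adding one box to $\lambda$.
\item[(ii)] We have $g_\alpha\ne0$ if and only if $\alpha\subset\beta$ for some $\beta$ with $|\beta|=d$ and $g_\beta\ne0$. The set of these $\alpha$ is closed under conjugation.
\item[(iii)] A nonzero $g_\alpha$ has degree exactly $i=d-|\alpha|$. Its leading coefficient is
\[
\frac1{2^i\,i!}\sum_{\beta\supset\alpha,\ |\beta|=d}f^{\beta/\alpha}g_\beta>0 .
\]
\end{enumerate}
\end{theorem}

Define the \emph{widths} of $\eta$ by $w_m=\max\{\alpha_1+\dots+\alpha_m: g_\alpha\ne0\}$. Since only $Q_\lambda$ with at least $k$ parts occur in $K_\eta$, (Q2) and \eqref{eq:shift} give the first two of the following inequalities for $k\geq2$. The third holds because the parts of $\alpha$ decrease.
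\begin{equation}\label{eq:w}
w_1\le d-\binom k2,\qquad w_2\le d-\binom{k-1}2,\qquad w_m\le\frac m2\,w_2\quad(m\ge2).
\end{equation}
Also $w_2\ge3$ for $k\ge2$, by (Q2) and Theorem \ref{thm:coeff}.

\begin{definition}
Use coordinates $z_1,\dots,z_\nu,\tau$ on $\C^{\nu+1}$. Let $\cL_\nu\subset M_{\nu+1}$ be the image of the ideal $(z_1,\dots,z_\nu)^2$, that is, the space of jets of functions singular along the $\tau$-axis. Put
\[
\kappa=\min_\nu\ \codim\big(\eta_{\nu+1}\cap\cL_\nu\subset\cL_\nu\big),\qquad r_1=\gamma-2-\kappa,\qquad r_2=\Big\lceil\frac{w_2}2\Big\rceil-2 .
\]
\end{definition}

\begin{theorem}\label{thm:range}
Let $\eta$ be a function singularity of corank $k\ge2$.
\begin{enumerate}
\item[(i)] $\Tp(\eta(-r))=\Ts_\eta(r)$ for all $r\ge\max(r_1,r_2)$.
\item[(ii)] Suppose $r_1>r_2$, as is the case if $2\kappa<\gamma$. Then for $r=r_1-1$ the difference $\Ts_\eta(r)-\Tp(\eta(-r))$ is nonzero and has nonnegative Schur coefficients. Hence $\reg(\eta)=r_1$.
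\item[(iii)] There are singularities with $\reg(\eta)=r_2$ and $r_2-r_1$ arbitrarily large.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:range}
Let $\eta$ have corank $k\ge2$.
\begin{enumerate}
\item[(a)] For an integer $r_0\ge(\gamma-5)/2$, the Thom series is correct for all $r\ge r_0$ if and only if $r_0\ge\gamma-2-\kappa$.
\item[(b)] We have $\reg(\eta)\le w_1-1\le\gamma-2-\binom k2$. In particular, the Thom series is correct as soon as all its indices $(r+1+i,\alpha)$ with $g_\alpha\neq0$ are partitions.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:coeff} is proved in Section \ref{sec:LG}. Parts (i) and (ii) of Theorem \ref{thm:range} and the corollary are proved in Section \ref{sec:dim}, and part (iii) in Section \ref{sec:cubic}.

\section{From the Lagrangian Grassmannian to the coefficients}\label{sec:LG}

\subsection{The coefficients as degrees}
Fix $n\ge d$. Let $W=\C^n$ and $V=\m^3/\m^{N+1}$, and let $\Lambda$ be the Lagrangian Grassmannian of $W\oplus W^*$, with tautological bundle $R$. Quadratic forms on $W$ form an open cell of $\Lambda$, so $M_n$ is open in $\Lambda\times V$. Let $\Sigma\subset\Lambda\times V$ be the closure of $\eta_n$. The torus action on $M_n$ extends to $\Lambda\times V$, with $W^*$ having the weights $x_j$. The factor $\C^*$ corresponding to $t$ acts trivially on $\Lambda$ and with positive weights on $V$.

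Let $G=\mathrm{Sp}(W\oplus W^*)$ and fix a Borel subgroup. Let $X_\lambda\subset\Lambda$ be the Schubert variety of dimension $|\lambda|$. These varieties are ordered by inclusion of strict partitions. Under $Q_j\mapsto c_j(R^*)$, the $Q_\lambda$ become the basis dual to the $[X_\lambda]$ \cite{Pr}.

The next lemma is essentially contained in \cite[\S\S8 and 10]{MPW}. We include a proof because we need it for the irreducible variety $\Sigma$.

\begin{lemma}\label{lem:degree}
Let $i=d-|\lambda|\geq0$. For general $g\in G$, the projection of $\Sigma\cap(gX_\lambda\times V)$ to $V$ has codimension at least $i$. If the codimension is $i$ then $v_\lambda>0$, and otherwise $v_\lambda=0$. Moreover, $\Sigma$ projects onto $V$.
\end{lemma}

\begin{proof}
The torus fixed points of $\Lambda$ correspond to splittings $z=(z',z'')$ of the coordinates. Let $\sigma$ be variables dual to $z''$. The standard chart around the fixed point consists of quadratic forms $q(z',\sigma)$. It meets the open cell where the Hessian $q_{\sigma\sigma}$ is nondegenerate. There $q$ represents the critical value of $q+\sigma\cdot z''$ with respect to $\sigma$. Consider the equivariant map
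\[
\psi(q,f)=q(z',\sigma)+\sigma\cdot z''+f(z),\qquad f\in V.
\]
Over the open cell, $\psi^{-1}(\eta)$ coincides with $\eta_n$, by completing the square in $\sigma$.

The tangent space to the orbit of $\sigma\cdot z''$ contains all monomials of degree at least two that involve $\sigma$ or $z''$. So, near the fixed point, $\psi$ is transversal to the orbits even when $q_{\sigma\sigma}$ is held constant. By Lemma \ref{lem:trans}, $\psi^{-1}(\eta)$ is reduced there and has no component in $\{\det q_{\sigma\sigma}=0\}$. Hence it equals $\Sigma$ there, and $[\Sigma]$ restricts at the fixed point to
\[
K_\eta(x',x'',-x'';t)=K_\eta(x';t).
\]
At the same point $c_j(R^*-W)$ restricts to $Q_j(x')$. By localization, $[\Sigma]$ is obtained from $K_\eta$ by the substitution $Q_j\mapsto c_j(R^*-W)$.

Now keep only the action of $\C^*$. By Kleiman's theorem \cite{Kl}, $\Sigma$ meets $gX_\lambda\times V$ properly. The intersection product is a positive combination of the components of the intersection, and it pushes forward to $v_\lambda t^i$ on $V$. An invariant subvariety of $V$ of codimension $i$ has class a positive multiple of $t^i$. This proves the first two claims.

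Finally, $K_\eta(1,\dots,1;0)>0$, since it is the degree of $\eta_n$ for an action of $\C^*$ with positive weights. So $v_\lambda\ne0$ for some $\lambda$ with $|\lambda|=d$, and $\Sigma\to V$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coeff}}
(i) Consider the closed set
\[
\cY_\lambda=\{(g,f)\in G\times V:\ (\ell,f)\in\Sigma\text{ for some }\ell\in gX_\lambda\}.
\]
The triples $(g,\ell,f)$ in this definition form a bundle over $\Sigma$ with irreducible fibre $\{g:g^{-1}\ell\in X_\lambda\}$. So $\cY_\lambda$ is irreducible, and it projects onto $V$.

Suppose $v_\lambda\ne0$ and $i=d-|\lambda|>0$. By Lemma \ref{lem:degree}, $\cY_\lambda$ dominates $G$ and has codimension $i$. It is not invariant under right multiplication by $G$, since it would then equal $G\times V$. The minimal parabolic subgroups generate $G$, so $\cY_\lambda P\ne\cY_\lambda$ for one of them, say $P$.

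We have $\cY_\lambda P=\cY_\mu$, where $X_\mu=PX_\lambda$. Thus $\mu\neq\lambda$, and $\mu$ is $\lambda$ with one box added. The irreducible variety $\cY_\mu$ strictly contains $\cY_\lambda$, so its general fibre over $G$ has codimension at most $i-1$. Lemma \ref{lem:degree} gives $v_\mu>0$.

(ii) and (iii). Put $K_0=K_\eta(x;0)$. By \eqref{eq:g} and (Q2), $K_0=\sum_{|\beta|=d}g_\beta s_\beta$ with constants $g_\beta=g_{\beta^T}\ge0$. Let $\mathcal S$ be the set of partitions contained in some $\beta$ with $|\beta|=d$ and $g_\beta>0$. It is closed under conjugation.

If $v_\lambda\ne0$, then by (i) and (Q3) the function $Q_\lambda$ occurs in $D^{d-|\lambda|}K_0$, which is a nonnegative combination of $Q$-functions. By (Q2) and (Q3), every Schur function in $Q_\lambda$ is therefore indexed by an element of $\mathcal S$. Now \eqref{eq:shift} shows that $g_\alpha=0$ for $\alpha\notin\mathcal S$.

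By \eqref{eq:shift} again, a term $s_{\beta^T}(x)t^{d-|\beta|}$ with $\beta\supset\alpha$ contributes a polynomial of degree $|\beta/\alpha|$ to $g_\alpha$. So the coefficient of $r^i$ comes from $K_0$ alone, and it equals the sum in (iii). This sum is positive for $\alpha\in\mathcal S$. \qed

\section{The Thom series as a push-forward}\label{sec:push}

\subsection{The Cayley function}
Let $\PP$ be the projective space of lines in $B^*$, with tautological sequence $0\to B'\to B\to L\to0$. Let $\pi:J\times\PP\to J$ be the projection, and put
\[
Z=\{(F,\xi)\in J\times\PP:\ \xi\circ d_0F=0\}.
\]
This is a smooth variety of class $e(A^*\otimes L)$.

A jet $F$ defines the section $(z,\xi')\mapsto\xi'(F(z))$ of $L$ over $A\times\PP$. For $(F,\xi)\in Z$ this section is singular at $(0,\xi)$. We call its jet $\Phi(F,\xi)$ at that point the \emph{Cayley function}. Thus $\Phi$ maps $Z$ to a homogeneous vector bundle over $\PP$ with fibre $M_{n+p-1}$. This bundle contains a subvariety with fibre $\eta_{n+p-1}$, which we again denote by $\eta$.

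\begin{proposition}\label{prop:push}
For all $r\ge0$ and $p\ge1$, the class $\pi_*\Phi^*[\eta]$ is $\Ts_\eta(r)$ evaluated at $B-A$.
\end{proposition}

\begin{proof}
The Cayley function has source $A\oplus\Hom(B',L)$ and target $L$. Put $u=c_1(L)$. A Chern root $a$ of $A$ gives the $x$-variable $u/2-a$, and a Chern root $b$ of $B'$ gives $-(u/2-b)$. Since $K_\eta$ involves only odd power sums, we may replace the source by the virtual bundle $A-B'$ of rank $r+1$. By \eqref{eq:g},
\[
\Phi^*[\eta]=\sum_{|\alpha|+i=d}g_\alpha(r)\,u^is_\alpha(B'-A).
\]
It remains to apply the following case of the formula of J\'ozefiak, Lascoux and Pragacz \cite{JLP}:
\[
\pi_*\big(e(A^*\otimes L)\,u^is_\alpha(B'-A)\big)=s_{r+1+i,\alpha}(B-A).
\]
For $\alpha=\emptyset$ it follows from $\pi_*u^j=h_{j-p+1}(B)$. In general, replace the first row of the determinant on the right by $(1,u,u^2,\dots)$. Since $h_j(B'-A)=h_j(B-A)-uh_{j-1}(B-A)$, column operations turn the result into $s_\alpha(B'-A)$. Now multiply by $e(A^*\otimes L)u^i$ and push forward.
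\end{proof}

\subsection{The excess locus}
For $m,\nu\ge1$ put
\[
C_{m,\nu}=\{(f_0,\dots,f_m)\in M_\nu^{m+1}:\ f_0+\tau_1f_1+\dots+\tau_mf_m\in\eta_{\nu+m}\}.
\]
Call a tuple \emph{finite} if the germ of $\sum_{j=0}^m\tau_jf_j$ at $(0,[\tau])\in\C^\nu\times\PP^m$ lies in $\eta$ for only finitely many $[\tau]$.

\begin{proposition}\label{prop:crit}
Fix $r\ge0$. For $m\ge1$ put $\nu_m=r+1+m$ and $e_m=m\nu_m+\codim C_{m,\nu_m}$.
\begin{enumerate}
\item[(i)] If $e_m>d$ for all $m$, then $\Tp(\eta(-r))=\Ts_\eta(r)$.
\item[(ii)] Suppose that $e_m\ge d$ for all $m$, and that for some $m$ the set $C_{m,\nu_m}$ has an irreducible subset of codimension $d-m\nu_m$ in $M_{\nu_m}^{m+1}$ containing a finite tuple. Then $\Ts_\eta(r)-\Tp(\eta(-r))$ is nonzero and has nonnegative Schur coefficients.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p$ large. A contact transformation replaces $F$ by $U\cdot(F\circ\varphi)$, where $U(z)$ is an invertible matrix. On Cayley functions it induces the coordinate change $(z,\xi')\mapsto(\varphi(z),\xi'U(z))$, followed by multiplication by a unit. So $\Phi^{-1}(\eta)$, and the set where $\Phi$ is transversal to the orbits, are contact invariant.

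Let $Z_m\subset Z$ be the set where the cokernel of $d_0F$ has dimension $m+1$. There the map $d_0F:A\to B'$ has kernel of dimension $\nu_m$ and cokernel of dimension $m$, so $Z_m$ has codimension $m\nu_m$. The pairs $(d_0F,\xi)$ occurring in $Z_m$ form one orbit of $\GL(A)\times\GL(B)$.

Fix such a pair in normal form. Taking the last $p-m-1$ components of $F$ as source coordinates $w$, we get
\[
F=(\tilde f_0,\dots,\tilde f_m,w),\qquad \Phi=\tilde f_0+\sum_{j=1}^m\tau_j\tilde f_j+\sigma\cdot w,
\]
where the $\tilde f_j(z,w)\in\m^2$ are arbitrary and $z\in\C^{\nu_m}$. A change of the coordinates $\sigma$ absorbs all terms of the $\tilde f_j$ that involve $w$. So $\Phi$ is equivalent to $f_0+\sum\tau_jf_j+\sigma\cdot w$, where $f_j=\tilde f_j(z,0)$. It follows that for $m\ge1$ the set $\Phi^{-1}(\eta)\cap Z_m$ has codimension $e_m$ in $Z$. It also follows that $\Phi^{-1}(\eta)\to J$ has a finite fibre over $F$ if $(f_0,\dots,f_m)$ is finite.

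For $m=0$ we may assume $F=(f(z),w)$, so that $\Phi=f+\sigma\cdot w$. The tangent space to the orbit of $\Phi$ contains all monomials of degree at least two that involve $\sigma$ or $w$, and varying $f$ gives the others. So $\Phi$ is transversal to the orbits on $Z_0$. The map $\pi$ embeds $Z_0$ in $J$, and it takes $\Phi^{-1}(\eta)\cap Z_0$ to a dense subset of $\eta(n,p)$.

The class $\Phi^*[\eta]$ is supported on $\Phi^{-1}(\eta)$. Under either hypothesis, all components of $\Phi^{-1}(\eta)$ have the expected codimension $d$. So $\Phi^*[\eta]$ is the sum of their classes with positive multiplicities \cite[\S7.1]{Fu}, and by Lemma \ref{lem:trans} the multiplicity is one on $Z_0$. By Proposition \ref{prop:push},
\[
\Ts_\eta(r)-\Tp(\eta(-r))=\sum_Y a_Y\,\pi_*[Y],\qquad a_Y>0,
\]
where $Y$ runs over the components disjoint from $Z_0$.

In case (i) there are no such components. In case (ii) one of them is generically finite over its image, so the right side is the class of a nonzero effective invariant cycle in $J$. As a representation of $\GL(B)$, the space $J$ is a sum of copies of $B$. The class of a nonempty invariant cone in such a representation is a nonzero nonnegative combination of the $s_\lambda(B)$ \cite{PW}. Since $p$ is large, this proves (ii).
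\end{proof}

\section{Dimension estimates and the role of line singularities}\label{sec:dim}

\subsection{Functions independent of some variables}
Regard $M_\nu$ as the subspace of $M_{\nu+m}$ of functions independent of the last $m$ variables, and put $\eta^{(m)}_\nu=\eta_{\nu+m}\cap M_\nu$. Scaling these variables to zero shows that $\eta_\nu^{(m)}$ is also the image of $\eta_{\nu+m}$ under the restriction $M_{\nu+m}\to M_\nu$.

\begin{lemma}\label{lem:width}
\begin{enumerate}
\item[(a)] The set $\eta_\nu^{(m)}$ has codimension at least $d-w_m$ in $M_\nu$. Consequently $\codim C_{m,\nu}\ge d-w_m$ and $\kappa\ge d-w_1$.
\item[(b)] For $j\geq1$, the functions of corank $j$ in $\eta_\nu^{(1)}$ form a set of codimension at least $d-w_2+j$ in $M_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $\eta_{\nu+m}\neq\emptyset$, and let $e$ be the codimension of the irreducible variety $\eta^{(m)}_\nu$. Choose monomial coordinates of $M_\nu$ forming a transcendence basis on $\eta_\nu^{(m)}$. Extend them by further monomial coordinates to a transcendence basis on $\eta_{\nu+m}$. This leaves $d$ coordinates unused, of which $d-e$ are not coordinates of $M_\nu$.

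Take a term order that eliminates the unused coordinates. The initial ideal of $\eta_{\nu+m}$ contains no monomial in the chosen coordinates. So the subspace on which the unused coordinates vanish is a component of the initial scheme.

Specialize the first $\nu$ roots $y_j$ to $0$ and the last $m$ to $s$. The class $[\eta_{\nu+m}]$ is a positive combination of the classes of the top-dimensional components of the initial scheme \cite[\S8.5]{MS}. Each of these is a product of $d$ weights $u+as$ with $a\ge0$. For our component, $d-e$ of the weights have $a>0$. So the class has degree at least $d-e$ in $s$.

On the other hand, $s_{\alpha^T}(s,\dots,s)$ vanishes if $\alpha^T$ has more than $m$ parts. By \eqref{eq:g} and the symmetry in Theorem \ref{thm:coeff}(ii), the degree in $s$ is at most $w_m$. Hence $e\ge d-w_m$. The consequences follow by setting $\tau=0$, which is a linear surjection onto $M_\nu$ in both cases.

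(b) Each component of this set is $\GL(\nu)$-invariant. So for its general member $f$, the quadratic part $\bar q$ of $\bar f=f|_{z_\nu=0}$ still has rank $\nu-j$. We have $\bar f\in\eta^{(2)}_{\nu-1}$, which has codimension at least $d-w_2$ by (a). Bordering the matrix $\bar q$ without raising its rank imposes $j$ further conditions: the new column must lie in the image of $\bar q$, which has codimension $j-1$, and the corner entry is then determined.
\end{proof}

\subsection{Pencils}
Let $q_0,q_1$ be the quadratic parts of $(f_0,f_1)\in M_\nu^2$. Call the pair \emph{regular} if $\det(q_0+\tau q_1)\not\equiv0$, and \emph{singular} otherwise.

\begin{proposition}\label{prop:pencil}
Suppose $k\ge2$ and $2\nu\ge w_2$. Codimensions are taken in $M_\nu^2$.
\begin{enumerate}
\item[(a)] The singular pairs in $C_{1,\nu}$ form a set of codimension greater than $d-\nu$.
\item[(b)] Every component of $C_{1,\nu}$ containing a regular pair has codimension at least $\kappa$.
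\item[(c)] If $\nu=d-\kappa$, then $C_{1,\nu}$ has a component of codimension $\kappa$ containing a finite pair.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a singular pair in $C_{1,\nu}$, the function $f_0$ lies in $\eta^{(1)}_\nu$ and has some corank $j\ge1$. By Lemma \ref{lem:width}(b) and Lemma \ref{lem:singular} of the appendix, the codimension is at least
\[
(d-w_2+j)+(\nu+1-j)>d-\nu .
\]

(b) The identity
\[
f_0+\tau(f_1+cf_0)=(1+c\tau)\Big(f_0+\frac{\tau}{1+c\tau}f_1\Big)
\]
shows that $C_{1,\nu}$, and hence each of its components, is invariant under $f_1\mapsto f_1+cf_0$. So our component meets the open set where $q_1$ is nondegenerate. We claim that on this set the linear map
\[
M_\nu^2\to\cL_\nu,\qquad(f_0,f_1)\mapsto \Phi=f_0+\tau f_1,
\]
is transversal to the orbits of the group $\mathcal K'$ of contact transformations preserving the $\tau$-axis. Given this, (b) follows from Lemma \ref{lem:trans}.

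The tangent space to the orbit contains the ideal $(z)\cdot(\partial_1\Phi,\dots,\partial_\nu\Phi)$, where $\partial_l=\partial/\partial z_l$. Since $q_1$ is nondegenerate, every $h(z)\in\m^2$ can be written as $h=\sum a_l\partial_lf_1$ with $a_l(z)\in\m$. For $e\ge1$ we get
\[
\tau^eh=\tau^{e-1}\sum a_l\partial_l\Phi-\tau^{e-1}\sum a_l\partial_lf_0 ,
\]
and $\sum a_l\partial_lf_0$ is again a function of $z$ in $\m^2$. By induction on $e$, the tangent space and $M_\nu$ together span $\cL_\nu$. This proves the claim.

(c) Choose $\nu'$ and a component of $\eta_{\nu'+1}\cap\cL_{\nu'}$ of codimension $\kappa$. Let $\Psi$ be its general member, and let $j$ be the corank of $\Psi(z,0)$. Then $\Psi$ has corank $j+1\ge k$, so $j\ge1$. Lemma \ref{lem:width}(b) gives $\kappa\ge d-w_2+j$, that is, $j\le w_2-\nu\le\nu$.

By the splitting lemma, $\Psi$ is equivalent to an element of $\cL_j$ plus a sum of squares. The equivalence can be taken in $\mathcal K'$, because the critical set of $\Psi$ with respect to the nondegenerate variables contains the $\tau$-axis. The maps $\cL_j\to\cL_{\nu'}$ and $\cL_j\to\cL_\nu$ that add squares are transversal to the $\mathcal K'$-orbits. Hence $\eta_{\nu+1}\cap\cL_\nu$ has a component of codimension $\kappa$.

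This component is a cone, so its preimage in $M_\nu^2$ is nonempty and has codimension at most $\kappa=d-\nu$. By (a) and (b), $C_{1,\nu}$ has a component of codimension exactly $\kappa$ that contains a regular pair. A regular pair is finite: wherever $\tau_0q_0+\tau_1q_1$ is nondegenerate, the germ of $\tau_0f_0+\tau_1f_1$ has corank $1<k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}(i), (ii) and Corollary \ref{cor:range}}
Let $r\ge r_2$, so that $w_2\le2(r+2)$. For $m\ge2$, Lemma \ref{lem:width}(a) and \eqref{eq:w} give
\[
e_m\ge m(r+1+m)+d-m(r+2)>d .
\]
For $m=1$ we apply Proposition \ref{prop:pencil} with $\nu=r+2$.

If $r\ge r_1$, then $\nu+\kappa>d$, so $e_1>d$. Proposition \ref{prop:crit}(i) proves (i). If $r=r_1-1\geq r_2$, then $\nu=d-\kappa$. So $e_1=d$, and the hypothesis of Proposition \ref{prop:crit}(ii) holds. This proves (ii).

Since $w_2\le\gamma-1$, we have $r_2\le\lceil(\gamma-5)/2\rceil$. This shows that $2\kappa<\gamma$ implies $r_1>r_2$, and it gives part (a) of the corollary. For part (b), Lemma \ref{lem:width}(a) gives $r_1\le w_1-1$, and $w_2\le 2w_1$ gives $r_2\le w_1-2$. Now use \eqref{eq:w}. By Theorem \ref{thm:coeff}(ii) the width $w_1$ is attained with $i=0$, so all indices are partitions exactly when $r\ge w_1-1$. \qed

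\part{Computations}

\section{The regularity index of the first singularities}\label{sec:kappa}

We use Arnold's notation \cite{AGV}. The symbols $T_{2,3,6}=J_{10}$, $T_{2,4,4}=X_9$ and $T_{3,3,3}=P_8$ denote the closures of the whole one-parameter families.

\begin{proposition}\label{prop:table}
The invariants $\kappa$ and $\reg$ take the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\eta&D_\gamma&E_6,E_7,E_8&T_{2,3,m},\ m\ge6&T_{2,4,m},\ m\ge4&T_{3,3,m},\ m\ge3\\\hline
\gamma&\gamma&6,7,8&m+3&m+4&m+4\\
\kappa&1&2&2&3&3\\
\reg&\gamma-3&\gamma-4&\gamma-4&\gamma-5&\gamma-5
\end{array}
\]
Every singularity other than $A_\gamma$ and $D_\gamma$ has $\kappa\ge2$ and $\reg(\eta)\le\gamma-4$.
\end{proposition}

\begin{proof}
We use the beginning of Siersma's classification \cite{Si}. The elements of $\cL_\nu$ of corank at least $3$ have codimension $3$. All others are stably equivalent to elements $z^2g(z,\tau)$ of $\cL_1$. Consider the subspaces $Y_1\supset Y_2\supset Y_3$ of $\cL_1$ obtained by imposing successively $g(0)=0$, $g_\tau(0)=0$ and $g_z(0)=0$. These conditions say that the corank is two, that the cubic part is a cube, and that the cubic part vanishes.

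Thus $\eta_2\cap\cL_1$ is contained in $Y_1$, $Y_2$, $Y_2$, $Y_3$ and $\emptyset$ in the five columns. This bounds $\kappa$ from below.

Conversely, adding $\epsilon\tau^m$ to a general member of $Y_1$, $Y_2$ or $Y_3$ gives $D_{m+1}$, $T_{2,3,m}$ or $T_{2,4,m}$. Adding it to a general member of $\cL_2$ without quadratic part gives $T_{3,3,m}$. Let $\epsilon\to0$, and recall that $J_{10}$ lies in the closures of $E_6$, $E_7$ and $E_8$. This gives the values of $\kappa$. In each case $2\kappa<\gamma$, so Theorem \ref{thm:range}(ii) gives $\reg$.

If $k\ge2$ and $\kappa\le1$, then $\eta_2$ contains $Y_1$, and hence $\tau z^2$. All functions of corank two near $\tau z^2$ are of type $D$, so $\eta=D_\gamma$. The last claim now follows from Corollary \ref{cor:range}(a).
\end{proof}

\section{Calculating the stable Thom polynomials for $r=\gamma-4$}\label{sec:AD}

\subsection{The correction term}
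\begin{theorem}\label{thm:AD}
For every function singularity with $\gamma\ge4$,
\[
\Tp(\eta(4-\gamma))=\Ts_\eta(\gamma-4)+c_\eta\,s_{\gamma-2,\gamma-2},\qquad
c_\eta=\begin{cases}(\gamma+1)2^{\gamma-2}&\text{if }\eta=A_\gamma,\\-(\gamma-2)2^{\gamma-3}&\text{if }\eta=D_\gamma,\\0&\text{otherwise.}\end{cases}
\]
The number $c_\eta$ is a linear function of the Thom series. For $A_\gamma$ and $D_\gamma$ the Thom series is wrong at every $r$ with $0\le r\le\gamma-4$.
\end{theorem}

\begin{proof}
We use one restriction equation in the sense of Rim\'anyi \cite{Ri}. Let $0\le r\le\gamma-4$ and $\nu=r+2$. Take $(n,p)=(\nu,2)$, and specialize the Chern roots of $A$ to $1$ and those of $B$ to $2$. The corresponding subgroup $\C^*$ fixes every pair of quadratic forms.

\emph{The Thom polynomial specializes to zero.} A general pair is linearly equivalent to $q=(\sum z_l^2,\sum a_lz_l^2)$ with distinct $a_l$. Consider its orbit under the contact transformations with trivial linear part. The tangent space contains $\m^2z_l(1,a_l)$ and $\m\,(\sum z_l^2)\otimes B$, which span $\m^3\otimes B$. Orbits of unipotent groups are closed, so this orbit is $q+\m^3\otimes B$.

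If $\eta(\nu,2)$ contained the general pair, it would therefore contain $\m^2\otimes B$, which has codimension $2\nu\le r+\gamma$. This is impossible, as $\eta(\nu,2)$ has codimension $r+\gamma$ and its general points have nonzero linear part. So $\Tp(\eta(-r))$ specializes to $0$.

\emph{The specialization of the Thom series.} Denote it by $\varepsilon(\nu)$. On $\PP=\PP^1$ we have $u=2+\omega$, where $\omega$ is the class of a point and $\omega^2=0$. By Proposition \ref{prop:push}, $\varepsilon(\nu)$ is the coefficient of $\omega$ in
\[
(1+\omega)^\nu K_\eta\big(\underbrace{\omega/2,\dots,\omega/2}_{\nu},\,1-3\omega/2;\ -1-\omega/2\big).
\]
This expression makes sense for all $\nu\ge0$. Only the first power sum depends on $\nu$, so $\varepsilon$ is an affine function of $\nu$. We compute it at $\nu=0$ and $\nu=2$. The last $x$-variable belongs to a coordinate $\tau$, and $\tau^j$ has weight $\theta_j=2+(1-2j)\omega$.

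For $\nu=0$ we are evaluating $[\eta_1]$. This class is $\prod_{j=2}^\gamma\theta_j$ for $A_\gamma$ and $0$ for $D_\gamma$. So $\varepsilon(0)$ equals $-2^{\gamma-2}(\gamma^2-1)$ and $0$ respectively.

For $\nu=2$ we may replace $(\omega/2,\omega/2)$ by the single $x$-variable $\omega$, belonging to a coordinate $z$. Then $z^2$ has weight $2\omega$ and $\tau z^2$ has weight $0$. So we may compute $[\eta_2]$ on the invariant slice
\[
(\tau+c)z^2+2b\tau z+\sum_{j\ge2}a_j\tau^j ,
\]
which is transversal to the orbits near $\tau z^2$.

In this slice $D_\gamma$ is given by $c=b=a_2=\dots=a_{\gamma-2}=0$. Its class is $2\omega\cdot2^{\gamma-3}$, so $\varepsilon(2)=2^{\gamma-2}$.

For $c=0$ the only functions of corank one are of type $A_3$. For $c\ne0$, completing the square shows that $A_\gamma$ is given by
\[
ca_2=b^2,\qquad ca_{j+1}+a_j=0\quad(2\le j\le\gamma-1).
\]
Eliminating $a_2,\dots,a_{\gamma-1}$ leaves the equation $b^2=\pm c^{\gamma-1}a_\gamma$. So these equations define a reduced irreducible complete intersection, which is the whole $A_\gamma$ locus. Its class is $\prod_{j=1}^{\gamma-1}\theta_j$, so $\varepsilon(2)=2^\gamma-2^{\gamma-2}(\gamma-1)^2$.

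We conclude that
\[
\varepsilon(\nu)=2^{\gamma-2}(\gamma+1)(\nu+1-\gamma)\ \text{ for }A_\gamma,\qquad\varepsilon(\nu)=2^{\gamma-3}\nu\ \text{ for }D_\gamma .
\]
Neither vanishes for $2\le\nu\le\gamma-2$, which proves the last claim.

\emph{The case $r=\gamma-4$.} The difference $\Tp(\eta(-r))-\Ts_\eta(r)$ has degree $2\nu$, and it vanishes for $p=1$ by Proposition \ref{prop:push}. So it is a multiple $c_\eta s_{\nu,\nu}$. Since $s_{\nu,\nu}=e(\Hom(A,B))$ specializes to $1$, we get $c_\eta=-\varepsilon(\gamma-2)$, which is linear in the Thom series. For the remaining singularities $c_\eta=0$ by Proposition \ref{prop:table}.
\end{proof}

\begin{example}
Take the series in \cite[Theorem 8.1]{FM}, and use $s_{\nu-1,\nu+1}=-s_{\nu,\nu}$. For $A_4$, $A_5$ and $A_6$ the coefficient of $s_{\gamma-2,\gamma-2}$ comes out as
\[
14-24+20=10,\qquad196-120+48=124,\qquad2148-720+112=1540.
\]
For $D_5$ and $D_6$ we get $36-12=24$ and $192-32=160$. These are the values found case by case in \cite[\S8.2]{FM}.
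\end{example}

\subsection{The next value of $r$}
\begin{proposition}
For $\gamma=10$, no linear map sends the Thom series of every $\eta$ to $\Tp(\eta(-5))$.
\end{proposition}

\begin{proof}
Take $n\ge9$ and consider $J_{10}\subset M_n$. By Arnold's classification \cite{AGV}, it has an open subset consisting of the functions stably equivalent to
\[
z^3+(a\tau^4+\cdots)z+(b\tau^6+\cdots),\qquad(a,b)\ne(0,0).
\]
This subset contains the general member of $Y_2$, with squares added. On it, the invariant rational function $\phi=a^3/(4a^3+27b^2)$ is a morphism to $\PP^1$ with polar set $T_{2,3,7}$.

The divisor of $\phi$ on $J_{10}$ is a combination $\sum n_l\eta^l$ of function singularities with $\gamma=10$. Its equivariant class is zero, so $\sum n_l\Ts_{\eta^l}=0$ by (Q1). One component is $T_{2,3,7}$, whose series is wrong at $r=5$ by Proposition \ref{prop:table}. The others lie in $J_{10}$ and do not contain $Y_2$. They have $\kappa\ge3$, so their series are correct at $r=5$. Hence $\sum n_l\Tp(\eta^l(-5))\ne0$.
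\end{proof}

\section{Singularities defined by cubic forms}\label{sec:cubic}

Let $V$ now be the space of cubic forms in $k$ variables, and let $H\subset V$ be an irreducible $\GL(k)$-invariant subvariety of codimension $c$. It defines a singularity $\eta_H$ of corank $k$, with $d=\binom{k+1}2+c$. A function of corank exactly $k$ lies in $\eta_H$ if and only if the restriction of its cubic part to the kernel of its Hessian lies in $H$. For a function in $\cL_\nu$, this restriction is an arbitrary cubic singular at the point given by the $\tau$-axis.

\subsection{The Thom series does not determine the Thom polynomials}
Let $k\ge2$ and let $\Delta\subset V$ be the discriminant. Then $\eta_\Delta$ has $\kappa=\binom k2$, so $r_1=k$, while $r_2\le k-2$ by \eqref{eq:w}. Hence
\[
\reg(\eta_\Delta)=k=\gamma-2-\binom k2,
\]
and Corollary \ref{cor:range}(b) is optimal in every corank. Any other invariant irreducible hypersurface $H$ has $\kappa\ge\binom k2+1$, and therefore $\reg(\eta_H)\le k-1$.

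\begin{proposition}
There are two function singularities with the same Thom series and different stable Thom polynomials for $r=2$.
\end{proposition}

\begin{proof}
Take $k=3$, so that $\eta_\Delta=T_{3,3,4}$. Let $H$ be the closure of the set of plane cubics with a fixed general $j$-invariant. Both $\Delta$ and $H$ are cut out by irreducible invariants of degree $12$, so $\eta_\Delta$ and $\eta_H$ have the same class in $M_3$. A strict partition of size at most $d=7$ has at most three parts. By (Q1) the two Thom series agree. At $r=2$ this series is correct for $\eta_H$ and wrong for $\eta_\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}(iii)}
Let $c$ be odd with $11\le c\le k$. Let $W\subset V$ be the variety of cubics singular along some projective line. Singularity along a fixed line is $3k-2$ conditions, so $\codim W\ge k+2$.

\begin{lemma}
There is an irreducible invariant $H\supset W$ of codimension $c$.
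\end{lemma}

\begin{proof}
A general member of $W$ has the form $C=\tau_1q_1(z)+\tau_2q_2(z)+C_0(z)$ with $z\in\C^{k-2}$. We first show that its stabilizer is finite. By Bertini's theorem $C$ is singular only along the line $z=0$. So the identity component of the stabilizer preserves this line and the general pencil $\langle q_1,q_2\rangle$. It therefore acts by $z\mapsto az$, $\tau\mapsto U\tau+l(z)$, where $a$ is a scalar. Since $C_0\notin(q_1,q_2)$, comparing coefficients gives $a^3=1$, $l=0$ and $U=a^{-2}$.

Let $S$ be an affine subspace through $C$ complementary to the tangent space of its orbit. Then $\GL(k)\times S\to V$ is \'etale at $(1,C)$. Choose an irreducible $Y\subset S$ of codimension $c$ containing a component of $S\cap W$ through $C$. The closure $H$ of $\GL(k)\cdot Y$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:cubic}
Among the cubics singular at a given point, those in $H$ have codimension at least $c-\sqrt c$.
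\end{lemma}

\begin{proof}
Singularity at $s$ linearly independent points is $sk$ independent conditions. So the pairs consisting of a cubic and $s$ such singular points form a variety of dimension $\dim V-s$. A cubic whose singular locus has dimension $s-1$ lies in an $s(s-1)$-dimensional family of these pairs. Such cubics therefore have codimension at least $s^2$.

It follows that the pairs consisting of a cubic in $H$ and one singular point have dimension at most $\max_s\big(\dim V-\max(c,s^2)+s-1\big)$. The same pairs with no condition on the cubic have dimension $\dim V-1$. By homogeneity, the codimension in question is at least $\min_s\big(\max(c,s^2)-s\big)\ge c-\sqrt c$.
\end{proof}

Let $\eta=\eta_H$. In $\cL_{\nu'}$, the functions of corank $k$ have codimension at least $\binom k2$, and those of larger corank have codimension at least $\binom k2+k$. The same holds for the functions $f_0+\tau f_1$ in $M_{\nu'}^2$. By Lemma \ref{lem:cubic}, both $\kappa$ and all $\codim C_{1,\nu'}$ are at least
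\[
\binom k2+c-\sqrt c=d-k-\sqrt c .
\]
In particular $r_1\le k-1+\sqrt c$.

Define $\nu$ by $2\nu=2k-1+c=d-\binom{k-1}2$. By \eqref{eq:w} we have $w_2\le2\nu$, so $r_2\le\nu-2$. We apply Proposition \ref{prop:crit}(ii) with $r=\nu-3$. We have
\[
e_1\ge\nu-1+d-k-\sqrt c=d+\frac{c-3}2-\sqrt c>d,
\]
and $e_m\ge m(\nu-2+m)+d-m\nu\ge d$ for $m\ge2$.

Consider the triples $(f_0,f_1,f_2)\in M_\nu^3$ in which $f_0$ has corank $k-2$. They form an irreducible set of codimension $\binom{k-1}2=d-2\nu$. The function $f_0+\tau_1f_1+\tau_2f_2$ has corank $k$, and its cubic on the kernel of the Hessian lies in $W\subset H$. So these triples lie in $C_{2,\nu}$.

A general such triple is finite. Indeed, the members of corank at least two in the net $\langle q_0,q_1,q_2\rangle$ form a closed subset of $\PP^2$. This subset misses the general pencil $\langle q_1,q_2\rangle$, so it is finite. At all other points the germ has corank at most $3<k$.

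Thus the Thom series is wrong at $r=\nu-3$, and
\[
\reg(\eta)\ge\nu-2=k+\frac{c-5}2>r_1 .
\]
By Theorem \ref{thm:range}(i), $\reg(\eta)=r_2=\nu-2$. Finally, $r_2-r_1\ge(c-3)/2-\sqrt c$ tends to infinity with $c$. \qed

\section{Open problems}
\begin{enumerate}
\item Determine $\reg(\eta)$ when $r_1\le r_2$. For $m\ge2$ the number $e_m$ may drop below $d$ without being equal to $d$ for any $r$, and then the error is no longer given by an effective cycle.
\item Compute $\kappa$ for an equisingularity class of plane curves from its resolution graph.
\item Find closed formulas for the first error in the series $T_{2,3,m}$, $T_{2,4,m}$ and $T_{3,3,m}$, analogous to Theorem \ref{thm:AD}.
\end{enumerate}

\appendix
\section{Singular pencils of quadrics}

Singular pairs of symmetric $\nu\times\nu$ matrices have codimension $\nu+1$ \cite{Wa}. We need a version in which one matrix is fixed.

\begin{lemma}\label{lem:singular}
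Let $q_0$ be a symmetric $\nu\times\nu$ matrix of corank $j\ge1$. The symmetric matrices $X$ with $\det(q_0+\tau X)\equiv0$ form a set of codimension at least $\nu+1-j$.
\end{lemma}

\begin{proof}
Take $q_0=\mathrm{diag}(0,\dots,0,1,\dots,1)$. For $j\le m\le\nu$, the coefficient of $\tau^m$ is the sum of the principal $m\times m$ minors of $X$ that contain the first $j$ rows.

Give the entry $X_{ab}$ the weight $(a+b)^2$. The term belonging to a permutation $\rho$ of an $m$-element index set $I$ has weight
\[
\sum_{a\in I}(a+\rho(a))^2\ge\frac1m\Big(2\sum_{a\in I}a\Big)^2\ge m(m+1)^2 .
\]
Equality holds throughout only for $I=\{1,\dots,m\}$ and $\rho(a)=m+1-a$. So the coefficient of $\tau^m$ has the unique term of lowest weight $\pm\prod_{a=1}^mX_{a,m+1-a}$.

These $\nu+1-j$ monomials involve pairwise disjoint sets of variables, so their common zero set has codimension $\nu+1-j$. Under the one-parameter subgroup given by the weights, our cone degenerates to a subset of that zero set of the same dimension.
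\end{proof}

\end{document}
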